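\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}
 \newtheorem{lemma}{Lemma}
 \newtheorem{corollary}{Corollary}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Ver}{Ver}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\ksep}{k^{\mathrm{sep}}}

\title{Intersections of Class Fields without Class Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a short computation with cosets, we prove K\"uhne's theorem on the intersection of maximal abelian extensions of number fields. The proof needs nothing beyond the Galois correspondence. It works over every field and gives a smaller exponent, which is optimal for two extensions. The same computation sharpens K\"uhne's corollary on ring class fields.
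\end{abstract}

\maketitle

\section{Introduction}

An algebraic relation between CM-points tends to force a large overlap between the ring class fields that they generate. One can therefore exclude such relations by showing that abelian extensions of different fields have little in common. This strategy occurs in work on the Andr\'e-Oort conjecture \cite{Andre1998, BiluKuehne} and on Heegner points \cite{Rosen2007}. K\"uhne \cite{Kuehne} found a general theorem behind it, which he proved by means of global class field theory. The purpose of this note is to give an elementary proof of his theorem in a stronger form.

Let $k$ be any field. All its extensions are taken inside a fixed separable closure $\ksep$, and $E^{\ab}$ stands for the maximal abelian extension of such a field $E$. A group is annihilated by $n$ if the $n$-th power of each of its elements is trivial. Two finite extensions $E$ and $E'$ of $k$ are linearly disjoint if $[EE':E']=[E:k]$.

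\begin{theorem} \label{theorem::main}
Let $r \geq 2$, and let $K_1,\dots,K_r$ be finite separable extensions of $k$ with compositum $K$. Assume that $K_i$ and $K_r$ are linearly disjoint over $k$ for each $i<r$, and set $L = K_r \prod_{i<r} K_i^{\ab}$. Then $[K:K_r]$ annihilates $\Gal(K_r^{\ab} \cap L / K_r k^{\ab})$.
\end{theorem}

In \cite[Theorem 1]{Kuehne}, the field $k$ is a number field and the extensions $K_i/k$ are normal with $K_i \cap K_j = k$ for $i \neq j$.\footnote{Our references to \cite{Kuehne}, including the description of its proofs, are to the arXiv version of September 2017.} The conclusion there is that the same Galois group is annihilated by
\begin{equation} \label{equation::kuehne}
e(\Gal(Kk^{\ab}/K_rk^{\ab})) \cdot \lcm_{i \neq j}\{[K:K_i][K_j:k]\},
\end{equation}
where $e(\cdot)$ is the exponent. Theorem \ref{theorem::main} contains this result in full. Indeed, two Galois extensions of $k$ with intersection $k$ are linearly disjoint (\cite[Theorem VI.1.12]{Lang2002}), and the pair $(i,j)=(r,1)$ shows that $[K:K_r]$ divides (\ref{equation::kuehne}). For $r=2$, our exponent is attained for every value of $[K:K_2]$ (Lemma \ref{lemma::sharp}).

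The proof gives a second result at no further cost. For a finite extension $E/k$, let $E^{\tf} \subseteq E^{\ab}$ be the field fixed by the image of the transfer $\Gal(\ksep/k) \rightarrow \Gal(E^{\ab}/E)$, whose definition is recalled in Section \ref{section::preliminaries}. If $E$ is a CM-field and $k$ is its maximal totally real subfield, this is the transfer field of \cite{Kuehne}.

\begin{theorem} \label{theorem::transferfields}
Under the assumptions of Theorem \ref{theorem::main}, set $L' = K_r \prod_{i<r} K_i^{\tf}$. Then $[K:K_r]$ annihilates $\Gal(K_r^{\ab} \cap L'/K_r)$.
\end{theorem}

Distinct quadratic extensions $K_1,\dots,K_r$ of $k$ satisfy the assumptions, and $[K:K_r]$ then divides $2^{r-1}$. As $K_r^{\tf} \subseteq K_r^{\ab}$, we obtain \cite[Corollary 1]{Kuehne} with $2^{r-1}$ in place of $2^{r+1}$. The applications in \cite{Kuehne} and \cite{BiluKuehne}, which we do not revisit, use these results only through the following special case.

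\begin{corollary} \label{corollary::ringclassfields}
Let $K_1,\dots,K_r$ ($r \geq 2$) be distinct imaginary quadratic fields, and let $R_i$ be the ring class field of an order in $K_i$. Then $2^{r-1}$ annihilates $\Gal(R_r \cap K_rR_1\cdots R_{r-1}/K_r)$.
\end{corollary}

A forerunner of this statement is due to Rosen and Silverman \cite[Proposition 18]{Rosen2007}. For $r=2$, we recover the exponent $2$ of Cohn \cite[Theorem 8.3.12]{Cohn1985}, which, as K\"uhne points out, his general result does not reach. Intersections of two ring class fields can also be handled directly through their dihedral Galois groups (see \cite[Section 2.2]{BGT}). For the general theorem, we know of no earlier proof other than K\"uhne's.

Let us indicate what our argument owes to his. After several reductions, he embeds a Galois group into the cokernel of a product of restriction maps. To bound this cokernel, he lifts an automorphism of one of the fields $K_i^{\ab}$ to an idele class, regards it as an idele class of $K$, and shows that its norms to the other fields descend to $k$. Under Artin reciprocity, the passage to $K$ corresponds to the transfer, and the idea of making this passage is taken from him. Our observation is that one can simply write down the transferred automorphism and read off its restrictions. This removes the reductions, the cokernels, the ideles and the reciprocity law. The group theory involved is classical: the transfer goes back to Schur \cite{Schur1902}, and the identities (\ref{equation::own}) and (\ref{equation::other}) below are instances of the index formula and the double coset formula (cf.\ \cite[Sections XII.8 and XII.9]{Cartan1956}). We prove all that we need of it.

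\section{Preliminaries} \label{section::preliminaries}

We write $G_E = \Gal(\ksep/E)$, so that $G_{E^{\ab}}$ is the closure of the commutator subgroup of $G_E$. Elements of abelian groups are sometimes written as fractions.

Let $E/k$ be finite, and fix representatives for the left cosets of $G_E$ in $G_k$. Each $x \in G_k$ is uniquely of the form $sv$ with a representative $s$ and some $v \in G_E$, and we set $a_E(x) = v|_{E^{\ab}}$. The resulting map $a_E: G_k \rightarrow \Gal(E^{\ab}/E)$ is continuous because the cosets are open, and it satisfies
\begin{equation} \label{equation::equivariance}
a_E(xu) = a_E(x) \cdot u|_{E^{\ab}} \qquad (x \in G_k, \ u \in G_E).
\end{equation}
For fixed $g \in G_k$, the quotient $a_E(gx)/a_E(x)$ hence depends only on the coset $xG_E$. The transfer of $g$ is
\begin{equation} \label{equation::transfer}
\Ver_E(g) = \prod_{xG_E \in G_k/G_E} \frac{a_E(gx)}{a_E(x)} \in \Gal(E^{\ab}/E).
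\end{equation}
(Letting $x$ run through the fixed representatives gives the textbook formula.) Multiplying the identity
\begin{equation*}
\frac{a_E(gg'x)}{a_E(x)} = \frac{a_E(gg'x)}{a_E(g'x)} \cdot \frac{a_E(g'x)}{a_E(x)}
\end{equation*}
over all cosets, which are permuted by $g'$, we see that $\Ver_E$ is a homomorphism. It is continuous and has abelian target, so that
\begin{equation} \label{equation::vanishing}
\Ver_E(g) = 1 \quad \text{whenever $g$ fixes $k^{\ab}$.}
\end{equation}

\section{Intersections of abelian extensions}

\subsection{Maximal abelian extensions} \label{subsection::general}

We prove Theorem \ref{theorem::main} by constructing, for each automorphism $g$ fixing $K_rk^{\ab}$, an automorphism $h$ that fixes $L$ and agrees with $g^{[K:K_r]}$ on $K_r^{\ab}$. Note that $K_r^{\ab} \cap L$ is abelian over $K_r$ and contains $k^{\ab} \subseteq K_r^{\ab} \cap K_1^{\ab}$, so the Galois group in the theorem is defined.

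\begin{proof}[Proof of Theorem \ref{theorem::main}]
Set $n=[K:K_r]$, and let $t_1,\dots,t_n$ represent the left cosets of $G_K$ in $G_{K_r}$. Any $g \in G_{K_r}$ permutes these cosets. Thus there are a permutation $\pi$ and elements $h_1,\dots,h_n \in G_K$ with
\begin{equation} \label{equation::cosets}
g t_j = t_{\pi(j)} h_j \qquad (1 \leq j \leq n).
\end{equation}
We compute the restriction of $h = h_1 \cdots h_n \in G_K$ to each $K_i^{\ab}$.

First, restrict the equations (\ref{equation::cosets}) to $K_r^{\ab}$ and multiply them in the abelian group $\Gal(K_r^{\ab}/K_r)$. The $t_j$ cancel, which leaves
\begin{equation} \label{equation::own}
h|_{K_r^{\ab}} = g^n|_{K_r^{\ab}}.
\end{equation}

Next, let $i<r$. The group $G_{K_r}$ acts transitively on $G_k/G_{K_i}$, since the orbit of the trivial coset has $[K_iK_r:K_r]=[K_i:k]$ elements. The fibers of the $G_{K_r}$-equivariant map $G_{K_r}/G_K \rightarrow G_k/G_{K_i}$ therefore all have the same size $m_i$. In other words, each left coset of $G_{K_i}$ in $G_k$ contains exactly $m_i$ of the $t_j$. Applying $a=a_{K_i}$ to (\ref{equation::cosets}) and using (\ref{equation::equivariance}) and (\ref{equation::transfer}), we get
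\begin{equation} \label{equation::other}
h|_{K_i^{\ab}} = \prod_{j=1}^n \frac{a(gt_j)}{a(t_{\pi(j)})} = \prod_{j=1}^n \frac{a(gt_j)}{a(t_j)} = \Ver_{K_i}(g)^{m_i}.
\end{equation}

Now let $\sigma \in \Gal(K_r^{\ab} \cap L/K_rk^{\ab})$, and take for $g$ an extension of $\sigma$ to $\ksep$. By (\ref{equation::vanishing}) and (\ref{equation::other}), the automorphism $h$ fixes $K_i^{\ab}$ for all $i<r$. It also fixes $K_r$, and hence all of $L$. Restricting (\ref{equation::own}) to $K_r^{\ab} \cap L$ yields $\sigma^n=1$.
\end{proof}

The following example is not needed elsewhere. It shows that the exponent cannot be lowered in general, even under the assumptions of \cite{Kuehne}.

\begin{lemma} \label{lemma::sharp}
For each $n \geq 1$, there are a number field $k$ and cyclic extensions $K_1/k$, $K_2/k$ of degree $n$ with $K_1 \cap K_2 = k$ such that $\Gal(K_2^{\ab} \cap K_2K_1^{\ab}/K_2k^{\ab})$ has exponent $n = [K_1K_2:K_2]$.
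\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of upper unitriangular $3 \times 3$ matrices over $\IZ/n\IZ$. Its commutator subgroup $\Gamma'$ is cyclic of order $n$. Since $\Gamma$ embeds into a symmetric group, and symmetric groups are Galois groups over $\IQ$, we have $\Gamma = \Gal(N/k)$ for suitable number fields $k \subseteq N$. The entries at $(1,2)$ and $(2,3)$ define two surjective homomorphisms $\Gamma \rightarrow \IZ/n\IZ$, whose kernels are abelian and together generate $\Gamma$. The fixed fields $K_1$ and $K_2$ of these kernels are thus cyclic of degree $n$ over $k$, and they satisfy $K_1 \cap K_2=k$ and $N \subseteq K_1^{\ab} \cap K_2^{\ab}$. As $K_2k^{\ab}=k^{\ab}$, the group in question surjects onto
\begin{equation*}
\Gal(Nk^{\ab}/k^{\ab}) \cong \Gal(N/N \cap k^{\ab}) = \Gamma'.
\end{equation*}
Its exponent is therefore a multiple of $n$, and it divides $n$ by Theorem \ref{theorem::main}.
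\end{proof}

\subsection{Transfer fields and ring class fields} \label{subsection::transferfields}

The identities (\ref{equation::own}) and (\ref{equation::other}) were established for every $g \in G_{K_r}$, whether or not it fixes $k^{\ab}$. This is all that is needed for transfer fields.

\begin{proof}[Proof of Theorem \ref{theorem::transferfields}]
Extend $\sigma \in \Gal(K_r^{\ab} \cap L'/K_r)$ to some $g \in G_{K_r}$, and form $h \in G_K$ as above. For $i<r$, the automorphism $\Ver_{K_i}(g)$ fixes $K_i^{\tf}$ by definition. Hence $h$ fixes $L'$ by (\ref{equation::other}), and (\ref{equation::own}) gives $\sigma^{[K:K_r]}=1$.
\end{proof}

To pass to ring class fields, we use one standard property of them (\cite[Lemma 9.3]{Cox1989}). If $R$ is the ring class field of an order in an imaginary quadratic field $E$, then $R/\IQ$ is Galois with group $\Gal(R/E) \rtimes \IZ/2\IZ$, where the non-trivial element of $\IZ/2\IZ$ acts on the abelian group $\Gal(R/E)$ by inversion. In particular, each element of $\Gal(R/\IQ)$ outside $\Gal(R/E)$ has order $2$.

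\begin{proof}[Proof of Corollary \ref{corollary::ringclassfields}]
Take $k=\IQ$. Since $[K:K_r]$ divides $2^{r-1}$, it suffices by Theorem \ref{theorem::transferfields} to show that $R \subseteq E^{\tf}$ for $R$ and $E$ as above. If $g \in G_{\IQ} \setminus G_E$, then $1$ and $g$ represent the two cosets of $G_E$, so that
\begin{equation*}
\Ver_E(g) = \frac{a_E(g)}{a_E(1)} \cdot \frac{a_E(g^2)}{a_E(g)} = g^2|_{E^{\ab}}.
\end{equation*}
This automorphism fixes $R$. As the elements outside $G_E$ generate $G_{\IQ}$, the whole image of $\Ver_E$ fixes $R$.
\end{proof}

\end{document}
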